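\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cover}{\textnormal{\textsc{Cover}}}
\newcommand{\Additive}{\textnormal{\textsc{Additive}}}
\newcommand{\Partition}{\textnormal{\textsc{Partition}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\title{The Approximation Threshold of Metric Multi-Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the metric multi-cover problem (MMC) consists of servers and
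clients in a metric space, together with a demand $k$. We must choose one ball
around each server so that every client lies in at least $k$ of the balls. The
cost is the sum of the $\alpha$-th powers of the radii, for a fixed
$\alpha\ge1$. Bhowmick, Inamdar and Varadarajan gave a
$2\cdot108^\alpha$ approximation for this problem.

We show that its approximation threshold is exactly $3^\alpha$. For every
$\eps>0$, we give a randomized polynomial-time $(3^\alpha+\eps)$ approximation,
which also allows each client to have its own demand, and we prove that a
$(3^\alpha-\eps)$ approximation is \textsf{NP}-hard even for equal demands. When
the demands are bounded by a constant, the same method yields a randomized
polynomial-time approximation scheme. To our knowledge, this is new even for $k=1$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of clients and $Y$ a set of servers in a metric space with
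distance $d$, and fix a constant $\alpha\ge1$. An \emph{assignment}
$r:Y\to\mathbb{R}_{\ge0}$ places a ball of radius $r(y)$ at each server $y$, and
has cost $\cost(r)=\sum_{y\in Y}r(y)^\alpha$. Given demands
$\kappa:X\to\{0,1,\dots,|Y|\}$, we call $r$ a \emph{$\kappa$-cover} if
\[
  |\{y\in Y : d(x,y)\le r(y)\}|\ \ge\ \kappa(x)\qquad\text{for all }x\in X.
\]
The \emph{non-uniform MMC} asks for a $\kappa$-cover of least cost. The
\emph{metric multi-cover problem} (MMC) is the case in which all demands equal
one integer $k$, which is part of the input. In this article, we determine how
well these two problems can be approximated in polynomial time.

\subsection{Prior Work}

Multi-covering by balls was first studied in the plane, as a model of
fault-tolerant wireless coverage. Abu-Affash et al.~\cite{ACKM} gave an $O(k)$
approximation for $\alpha=2$, and Bhowmick, Varadarajan and Xue~\cite{BVX}
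obtained a constant factor in every fixed dimension.

For general metrics, Bar-Yehuda and Rawitz~\cite{BR} gave a $3^\alpha k$
approximation. Bhowmick, Inamdar and Varadarajan~\cite{BIV} removed the
dependence on $k$ by splitting the servers into $k$ disjoint sets and solving a
$1$-covering problem with each. Their guarantees are $2\cdot108^\alpha$ for the
MMC and $2\cdot144^\alpha$ for the non-uniform MMC. We know of no later
improvement, and of no earlier constant-factor hardness result.

For $k=1$, the best polynomial-time guarantee we know of is $3^\alpha$, from the
primal-dual method of Charikar and Panigrahy~\cite{CP}. There is an
approximation scheme in Euclidean spaces of fixed dimension~\cite{BCKK}. In
general metrics, $(1+\eps)$ approximations with \emph{quasi-polynomial} running
time were given by Gibson et al.~\cite{GKKPV} for $\alpha=1$, and by
Bandyapadhyay and Varadarajan~\cite{BV} for every fixed $\alpha$.

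\medskip
\noindent\textbf{Related Results.} One can also limit the number of servers that
are used. This is the $t$-MMC of~\cite{BIV}, which contains sum-of-radii
clustering~\cite{BERW,CP,GGY}. We do not treat that constraint here, nor the
server weights allowed in~\cite{BR}.

\subsection{Our Results and Techniques}

We prove the following for every fixed $\alpha\ge1$ and $\eps>0$.
\begin{itemize}
\item The non-uniform MMC has a randomized polynomial-time $(3^\alpha+\eps)$
  approximation (Theorem~\ref{thm:main}).
\item Approximating the MMC within $3^\alpha-\eps$ is \textsf{NP}-hard
  (Theorem~\ref{thm:hard}).
\item If the demands are bounded by a constant, there is a randomized
  polynomial-time $(1+\eps)$ approximation (Theorem~\ref{thm:ptas}).
\end{itemize}
Thus $3^\alpha$ is the threshold for both problems, unless
$\textsf{NP}=\textsf{RP}$. For $\alpha=1$, the guarantee of $216$ in~\cite{BIV}
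becomes $3+\eps$. The randomized algorithms always return a feasible solution,
and their guarantees refer to its expected cost. Their running times are
polynomials whose degrees depend on $\alpha$ and $\eps$, and, in the third
result, on the bound on the demands. We have not derandomized them. The best
deterministic guarantee that we prove is $2\cdot9^\alpha$ for the non-uniform MMC
(Theorem~\ref{thm:det}).

Our algorithm has two parts. The first attains the right factor at the price of
a constant number of very large balls. Write $\opt(I)$ for the optimal cost of an
instance $I=(X,Y,\kappa)$.

\begin{lemma}\label{lem:additive}
For every $\eps>0$ there are a constant $C_0$ and a randomized polynomial-time
algorithm with the following property. Given an instance $I$ and an upper bound
$\Delta$ on its client--server distances, the algorithm returns a $\kappa$-cover
of expected cost at most $(3^\alpha+\eps)\opt(I)+C_0\Delta^\alpha$.
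\end{lemma}

To prove this, we sample radii from a slightly inflated LP solution, roughly
triple them, and repair what is missing. Sample-and-repair is a standard
paradigm, but there are two obstacles here. First, a union bound over the clients
would make $C_0$ logarithmic in $|X|$. We instead attach a test to each ball of
the LP, and charge a ball for repairs only when its own test fails. Second, a
server has only one ball. If its sampled ball is already counted towards the
demand of a client, the repair cannot use it for that client again. The tests are
designed so that enough other servers remain at every distance scale. The details
are in Section~\ref{sec:additive}.

The second part removes the additive term. If the optimum is much larger than
$\Delta^\alpha$, that term is harmless. Otherwise the optimum has few large
balls. Following~\cite{BV,GKKPV}, we then guess those balls, partition the
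clients at random, and recurse. Two observations make this recursion run in
polynomial time. First, the clients that may lie in an optimal ball of radius
$u\Delta$ are covered by $O(u^{-\alpha})$ balls of radius $\Delta/16$, and we can
find these. Carving around them first replaces the factor $\log|X|$ in the
partition bound of~\cite{BV} by $O(\log(1/u))$. As a result, only constantly many
balls have to be guessed at a time. Second, a non-empty guess accounts for a
constant fraction of the cost of its subproblem. After constantly many such
guesses, we can afford to finish with any constant factor approximation.
Sections~\ref{sec:partition} and~\ref{sec:solve} carry this out.

Section~\ref{sec:hard} gives the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $B(p,t)$ for the closed ball with center $p$ and radius $t$. The sets of
clients and servers in it are $X(p,t)$ and $Y(p,t)$. Distinct clients and servers
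may share a location, and a ball of radius $0$ covers the clients at its center.
An assignment on a subset of the servers is extended by zeros. We combine
assignments by taking their pointwise maximum, which costs at most the sum of
their costs. For a function $q$ and a set $W$, we put $q(W)=\sum_{y\in W}q_y$.

Let $D$ consist of $0$ and all client--server distances in the input. Rounding a
radius down to $D$ does not change which clients the ball contains. Distances are
given in binary, so the logarithm of the ratio of any two positive distances is
polynomial in the input size. We treat the evaluation of powers and logarithms,
and the sampling of real numbers, as exact operations.

\subsection{Fractional Outer Covers}

The outer covers of~\cite{BIV,BVX} express the fact that a client with few
servers nearby must lie in many large balls. We use a fractional form of this
notion.

\begin{defn}\label{def:outer}
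Let $\B$ be a finite family of balls with positive radii, whose centers need not
be servers of the instance. For weights $w:\B\to\mathbb{R}_{\ge0}$, let $w(x,t)$
be the total weight of the balls that contain $x$ and have radius greater than
$t$. We call $w$ a \emph{fractional outer cover} if
\[
  |Y(x,t)|+w(x,t)\ \ge\ \kappa(x)\qquad\text{for all }x\in X\text{ and }t\ge0.
\]
Its cost is $\cost(w)=\sum_{b\in\B}w(b)\,r_b^\alpha$, where $r_b$ is the radius
of $b$.
\end{defn}

The definition does not limit the weight placed at any one center. Even so, a
fractional outer cover can be turned into a feasible solution. Throughout the
paper, let
\[
  \beta=2\cdot9^\alpha .
\]

\begin{lemma}\label{lem:outer}
Given an instance and a fractional outer cover $w$ of it, we can compute in
deterministic polynomial time a $\kappa$-cover of cost at most $\beta\cost(w)$.
The algorithm needs to know only the family $\B$, and not $w$.
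\end{lemma}

The proof is in Appendix~\ref{app:outer}. The balls of positive radius in any
$\kappa$-cover, each with weight $1$, form a fractional outer cover. Indeed, a
server that covers $x$ either lies in $Y(x,t)$ or has radius greater than $t$.
Taking $\B=\{B(y,t):y\in Y,\ t\in D\setminus\{0\}\}$ gives the following.

\begin{theorem}\label{thm:det}
The non-uniform MMC has a deterministic polynomial-time $2\cdot9^\alpha$
approximation.
\end{theorem}

We denote the output of this algorithm, with its radii rounded down to $D$, by
$\Cover(I)$.

\subsection{A Tail Bound}

We need a Chernoff bound that holds for a whole chain of sets at once.

\begin{claim}\label{cl:tail}
Let $0<\delta\le1$, and let $\xi_y$, for $y\in U$, be independent $0/1$ variables
with $\E\xi_y=(1+\delta)q_y$. Fix a family of subsets of $U$ that is totally
ordered by inclusion. For $\ell>0$, the probability that some $W$ in the family
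has $(1+\delta/2)q(W)-\xi(W)\ge\ell$ is at most $e^{-\delta\ell/2}$.
\end{claim}

\begin{proof}
Put $\lambda=\delta/2$. We have
$(1+\delta)(1-e^{-\lambda})\ge\lambda(1+\delta)(1-\delta/4)\ge\lambda(1+\delta/2)$,
and therefore $\E e^{-\lambda\xi_y}\le e^{-\lambda(1+\delta/2)q_y}$. Hence
$\exp\big(\lambda((1+\delta/2)q(W)-\xi(W))\big)$ is a non-negative
supermartingale as $W$ grows from $\varnothing$ along the chain. It starts at
$1$, so by the maximal inequality it reaches $e^{\lambda\ell}$ with probability
at most $e^{-\lambda\ell}$.
\end{proof}

\section{Rounding with an Additive Error}\label{sec:additive}

This section proves Lemma~\ref{lem:additive}. Choose $\delta\in(0,1]$ so small
that, with $\mu=3+2\delta$,
\[
  (1+\delta)^\alpha\big((1+\delta)\mu^\alpha+\delta\big)\le3^\alpha+\eps .
\]
Then choose $L>0$ with $21\beta\,11^\alpha\delta^{-4}e^{-\delta L/2}\le\delta$,
and put $M=\lceil4L/\delta\rceil$. If $|Y|\le M$, we give every server radius
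$\Delta$. If all client--server distances are $0$, we give every server radius
$0$. From now on we exclude these two cases.

\subsection{Creating Slack}\label{ssec:slack}

Let $S$ be the set of \emph{scales} $\Delta(1+\delta)^{-j}$, for $j=0,1,\dots$,
up to the first one that is at most the smallest positive client--server
distance. We use variables $z_{y,r}\ge0$ for $y\in Y$ and $r\in S\cup\{0\}$, and
write $p_y(t)=\sum_{r\ge t}z_{y,r}$. Let $z$ minimize
$\cost(z)=\sum_{y,r}z_{y,r}r^\alpha$ subject to
\[
  \sum_r z_{y,r}=1\quad(y\in Y),\qquad
  \sum_y p_y(d(x,y))\ge\kappa(x)\quad(x\in X).
\]
Rounding the positive radii of an optimal $\kappa$-cover up to $S$ shows that
$\cost(z)\le(1+\delta)^\alpha\opt(I)$.

The \emph{base radius} $\rho_y$ of $y$ is the largest $r\in S\cup\{0\}$ with
$(1+\delta)p_y(r)\ge1$. Let $Q$ consist of $M$ servers with the smallest base
radii. A client is \emph{central} if it lies in more than $M/2$ of the balls
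$B(y,\rho_y)$ with $y\in Q$. All other clients are \emph{ordinary}.

We now modify $z$ by moving all the weight of each $y\in Q$ to radius $\Delta$.
From here on, $z$ and $p$ refer to the modified solution, while $\rho$ stays as
it was. The LP constraints still hold, and
\begin{equation}\label{eq:lpcost}
  \cost(z)\le(1+\delta)^\alpha\opt(I)+M\Delta^\alpha .
\end{equation}
For an ordinary client $x$, at least $M/2$ servers $y\in Q$ have
$d(x,y)>\rho_y$. For each of them, $p_y(d(x,y))$ has risen from less than
$1/(1+\delta)$ to $1$, which is a gain of at least $\delta/2$. Therefore
\begin{equation}\label{eq:slack}
  \sum_y p_y(d(x,y))\ \ge\ \kappa(x)+L\qquad\text{for every ordinary client }x.
\end{equation}

Next we sample radii $R_y\in S\cup\{0\}$, independently for different servers,
such that
\[
  \Pr[R_y\ge t]=\min\{1,(1+\delta)p_y(t)\}\qquad\text{for all }t\ge0.
\]
Then $\E\cost(R)\le(1+\delta)\cost(z)$. The central clients have no slack, but it
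is enough to look after one of them.

\begin{claim}\label{cl:central}
We can choose a set $F\subseteq Y$ with $\E|F|\le2/\delta$ such that raising the
radii of $F$ to at least $\Delta$ in the assignment $3R$ meets the demands of all
central clients.
\end{claim}

\begin{proof}
If there is no central client, take $F=\varnothing$. Otherwise let $x^*$ be a
central client of largest demand. Put $q_y=p_y(d(x^*,y))$, and let $\xi_y$
indicate that $R_y\ge d(x^*,y)$. Let $F$ consist of
$\max\{0,\kappa(x^*)-\xi(Y)\}$ servers with $\xi_y=0$. These exist because
$\kappa(x^*)\le|Y|$.

Let $U=\{y:(1+\delta)q_y<1\}$. Outside $U$ we have $\xi_y=1\ge q_y$, and also
$q(Y)\ge\kappa(x^*)$. Thus $|F|\le\max\{0,q(U)-\xi(U)\}$. Integrating the bound
of Claim~\ref{cl:tail} over $\ell$ gives $\E|F|\le2/\delta$.

Let $\rho^*=\max_{y\in Q}\rho_y$. Every server has $R_y\ge\rho^*$, since
$R_y=\Delta$ on $Q$ and $R_y\ge\rho_y\ge\rho^*$ outside $Q$. Any central client
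$x$ shares a ball $B(y,\rho_y)$, $y\in Q$, with $x^*$, so $d(x,x^*)\le2\rho^*$.
Consequently $d(x,y)\le3R_y$ whenever $\xi_y=1$. Together with $F$, this gives
at least $\kappa(x^*)\ge\kappa(x)$ distinct servers that cover $x$.
\end{proof}

\subsection{Repairing the Sample}\label{ssec:repair}

An ordinary client will rely on the sample at and above some scale $s$, and on a
repair below it. For $s\in S\cup\{\infty\}$, define
\[
  H_s=\{y:R_y\ge s\},\qquad
  H_s(x)=\{y\in H_s:d(x,y)\le\mu R_y\},\qquad
  z_s(x,t)=\sum_{\substack{(y,r):\ t<r<s\\ d(x,y)\le r}}z_{y,r}.
\]

\begin{defn}
A client $x$ is \emph{settled at $s$} if
\begin{equation}\label{eq:settled}
  |H_s(x)|+|Y(x,11t)\setminus H_s|+z_s(x,t)\ \ge\ \kappa(x)
  \qquad\text{for all }t\ge0 .
\end{equation}
A pair $(c,s)\in Y\times S$ is \emph{good} if every ordinary client in
$X(c,(1+\delta)s)$ is settled at $s$.
\end{defn}

The left side of \eqref{eq:settled} is a step function of $t$ with polynomially
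many steps, so these conditions can be checked efficiently. Every client is
settled at $\infty$, because
$\kappa(x)\le\sum_yp_y(d(x,y))\le|Y(x,t)|+z_\infty(x,t)$. The following claim is
the heart of the section. We prove it in Section~\ref{ssec:good}.

\begin{claim}\label{cl:good}
Each pair $(c,s)$ fails to be good with probability at most
$7\delta^{-2}e^{-\delta L/2}$.
\end{claim}

\begin{alg}[$\Additive(I,\Delta)$]\label{alg:additive}\leavevmode
\begin{enumerate}
\item Compute $z$, $R$ and $F$ as in Section~\ref{ssec:slack}, and find the good
  pairs.
\item Draw $\omega$ uniformly from $[0,\delta]$. For each ordinary client $x$,
  let $s(x)$ be the least $s\in S$ for which some good pair $(c,s)$ has
  $d(x,c)\le(1+\omega)s$. If there is none, let $s(x)=\infty$.
\item For each $s\in S\cup\{\infty\}$, let $I_s$ be the instance with clients
  $X_s=\{x:s(x)=s\}$, servers $Y\setminus H_s$, and demands
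  $\max\{0,\kappa(x)-|H_s(x)|\}$. Say that $s$ \emph{uses} $(y,r)\in Y\times S$
  if $r<s$ and $B(y,r)$ contains a client of $X_s$. Let $w_s$ give weight
  $z_{y,r}$ to the ball $B(y,11r)$ for each pair $(y,r)$ that $s$ uses. Apply
  Lemma~\ref{lem:outer} to $I_s$ and $w_s$, and call the result $r_s$.
\item Return the pointwise maximum of $\mu R$, all the $r_s$, and the assignment
  that gives radius $\Delta$ to $F$.
\end{enumerate}
\end{alg}

Each $x\in X_s$ is settled at $s$, and $w_s(x,11t)\ge z_s(x,t)$. So
\eqref{eq:settled} shows that $w_s$ is a fractional outer cover of $I_s$. For
large $t$ it also shows that the demands of $I_s$ are at most $|Y\setminus H_s|$.
Step~3 is therefore well defined. In the output, $x$ is covered by the servers of
$H_s(x)$, and the rest of its demand is met by $r_s$, which uses only servers
outside $H_s$. With Claim~\ref{cl:central}, this shows that the output is a
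$\kappa$-cover.

\begin{claim}\label{cl:repair}
$\E\sum_s\cost(r_s)\le\delta\cost(z)$.
\end{claim}

\begin{proof}
Fix $(y,r)\in Y\times S$, and condition on $R$. If $(y,r)$ is good, then every
ordinary client in $B(y,r)$ has $s(x)\le r$, so no $s$ uses $(y,r)$.

Suppose that it is not good. For $s\in S$, let $f_s(x)$ be the distance from $x$
to the nearest $c$ such that $(c,s)$ is good. We may ignore scales with no such
$c$, since they have $X_s=\varnothing$. If $s$ uses $(y,r)$ and is not the
largest element of $S\cup\{\infty\}$ that does so, then there are
$x,x'\in X(y,r)$ with
\[
  f_s(x)\le(1+\omega)s<f_s(x').
\]
The values of $f_s$ on $X(y,r)$ lie in an interval of length $2r$ that does not
depend on $\omega$. Hence this event has probability at most $2r/(\delta s)$.
Summing over $s=r(1+\delta)^j$ with $j\ge1$, we see that the expected number of
$s$ that use $(y,r)$ is at most $1+2\delta^{-2}\le3\delta^{-2}$.

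Lemma~\ref{lem:outer} and Claim~\ref{cl:good} now give
\[
  \E\sum_s\cost(r_s)\le
  \beta\cdot3\delta^{-2}\cdot7\delta^{-2}e^{-\delta L/2}
  \sum_{y,r}z_{y,r}(11r)^\alpha\le\delta\cost(z).\qedhere
\]
\end{proof}

The expected cost of the output is thus at most
$\big((1+\delta)\mu^\alpha+\delta\big)\cost(z)+2\Delta^\alpha/\delta$. By
\eqref{eq:lpcost}, Lemma~\ref{lem:additive} holds with
$C_0=(3^\alpha+\eps)M+2/\delta$, once Claim~\ref{cl:good} is proved.

\subsection{Most Pairs Are Good}\label{ssec:good}

Fix $(c,s)$. We first compare all clients near $c$ with a single random sum. We
then show that this sum stays large when the servers near any one of those
clients are left out.

For $y\in Y$, put $\tau_y=\max\{s,\ d(c,y)-(1+\delta)s\}$ and $q_y=p_y(\tau_y)$,
and let $\xi_y$ indicate that $R_y\ge\tau_y$. Let $Y_0=Y(c,(2+\delta)s)$. For
every $x\in X(c,(1+\delta)s)$, the following hold.
\begin{enumerate}
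\item[(a)] If $\xi_y=1$, then $y\in H_s(x)$. Indeed, $R_y\ge s$ and
  $d(x,y)\le R_y+2(1+\delta)s\le\mu R_y$.
\item[(b)] $Y(x,s)\subseteq Y_0\subseteq Y(x,\mu s)$. In particular,
  $Y_0\cap H_s\subseteq H_s(x)$.
\item[(c)] $\tau_y\le\max\{s,d(x,y)\}$. Hence
  $p_y(d(x,y))\le q_y+\sum_{r:\,d(x,y)\le r<s}z_{y,r}$.
\end{enumerate}

Let $U=\{y:(1+\delta)q_y<1\}$ and $m=q(U)$. We say that a set
$\Gamma\subseteq Y$ \emph{fails} if
$q(U\setminus\Gamma)-\xi(U\setminus\Gamma)>L$, and that it is \emph{heavy} if
$q(U\cap\Gamma)>m/2$. For $v\in Y$ and $t\ge0$, let
$\Gamma(v,t)=Y(v,t)\cap Y_0$. If any of these sets is heavy, fix a heavy set
$\Gamma(v_0,t_0)$ with $t_0$ as small as possible. Heaviness and the choice of
$v_0$ do not depend on the sample. Consider two events.
\begin{enumerate}
\item[$\mathcal{E}_1$:] The empty set fails, or $v_0$ is defined and
  $\Gamma(v_0,t)$ fails for some $t$.
\item[$\mathcal{E}_2$:] For some $v\in U\cap Y_0$ with $\xi_v=1$ and some $t$,
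  the set $\Gamma(v,t)$ fails and is not heavy.
\end{enumerate}

\begin{claim}\label{cl:events}
$\Pr[\mathcal{E}_1\cup\mathcal{E}_2]\le7\delta^{-2}e^{-\delta L/2}$.
\end{claim}

\begin{proof}
The sets $U\setminus\Gamma$ that occur in $\mathcal{E}_1$ form a chain, so
$\Pr[\mathcal{E}_1]\le e^{-\delta L/2}$ by Claim~\ref{cl:tail}.

Now fix $v\in U\cap Y_0$. The sets $W=U\setminus\Gamma(v,t)$ for which
$\Gamma(v,t)$ is not heavy also form a chain. None of them contains $v$, and each
has $q(W)\ge m/2$. A failure therefore implies
$(1+\delta/2)q(W)-\xi(W)>L+\delta m/4$. This event is independent of $\xi_v$, and
$\Pr[\xi_v=1]\le2q_v$. Summing over $v$ and using Claim~\ref{cl:tail},
\[
  \Pr[\mathcal{E}_2]\le2m\,e^{-\delta^2m/8}e^{-\delta L/2}
  \le\frac{16}{e\delta^2}\,e^{-\delta L/2}
  \le6\delta^{-2}e^{-\delta L/2}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:passes}
If neither $\mathcal{E}_1$ nor $\mathcal{E}_2$ occurs, then $(c,s)$ is good.
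\end{claim}

\begin{proof}
Let $x\in X(c,(1+\delta)s)$ be ordinary. Since $z_s(x,s)=0$, it suffices to
verify \eqref{eq:settled} for $t\le s$. Let $A=\{v\in U\cap Y(x,t):\xi_v=1\}$. We
first find a set $\Gamma$ that does not fail and satisfies
\[
  A\subseteq\Gamma\subseteq Y(x,11t)\cap Y_0 .
\]
If $A=\varnothing$, take $\Gamma=\varnothing$. Otherwise pick $v\in A$. By (b),
$Y(x,t)\subseteq\Gamma(v,2t)\subseteq Y(x,3t)$. If $\Gamma(v,2t)$ is not heavy,
we take it as $\Gamma$. If it is heavy, then $t_0\le2t$, and it shares a server
with the heavy set $\Gamma(v_0,t_0)$. Thus $d(v,v_0)\le4t$ and $d(x,v_0)\le5t$.
We take $\Gamma=\Gamma(v_0,6t)$, which contains $Y(x,t)$ and lies in $Y(x,11t)$.

Put $\Gamma'=\Gamma\cup Y(x,t)$, which is again a subset of $Y(x,11t)\cap Y_0$.
Servers outside $U$ have $\xi_y=1\ge q_y$, and servers in
$U\cap(\Gamma'\setminus\Gamma)$ have $\xi_y=0$. Therefore
\[
  \sum_{y\notin\Gamma'}(q_y-\xi_y)
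  \le\sum_{y\in U\setminus\Gamma'}(q_y-\xi_y)
  \le\sum_{y\in U\setminus\Gamma}(q_y-\xi_y)\le L .
\]
In \eqref{eq:slack}, bound the terms with $y\in\Gamma'$ by $1$. The other terms
have $d(x,y)>t$, and we bound them by (c). This yields
\[
  \kappa(x)+L\le|\Gamma'|+q(Y\setminus\Gamma')+z_s(x,t)
  \le|\Gamma'|+\xi(Y\setminus\Gamma')+z_s(x,t)+L .
\]
By (b), each server of $\Gamma'$ lies in $H_s(x)$ or in
$Y(x,11t)\setminus H_s$. By (a), each server outside $\Gamma'$ with $\xi_y=1$
lies in $H_s(x)$. Hence
$|\Gamma'|+\xi(Y\setminus\Gamma')\le|H_s(x)|+|Y(x,11t)\setminus H_s|$, and
\eqref{eq:settled} follows.
\end{proof}

Claims~\ref{cl:events} and~\ref{cl:passes} prove Claim~\ref{cl:good}, and with it
Lemma~\ref{lem:additive}.

\section{Partitioning Clients}\label{sec:partition}

We next describe the partition used in the recursion. It carves out balls with
truncated exponential radii, as in Bartal~\cite{Bar}. Abraham, Bartal and
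Neiman~\cite{ABN} let the rate of this distribution vary between centers, and the
idea of bounding the expected \emph{number} of cells that meet a ball is
from~\cite{BV}. Here the centers are ordered by priority, and the rate of a
center depends only on its position in that order.

Let $C\ge1$ be a constant. Fix $\eta\in(0,1/100]$ so small that
\begin{equation}\label{eq:eta}
  2\Big(\exp\big(32u\ln(3\beta Cu^{-\alpha})\big)-1\Big)\le\sqrt u
  \qquad\text{for all }0<u\le\eta .
\end{equation}
This is possible because the left side is $O(u\log(1/u))$ as $u\to0$.

\begin{lemma}\label{lem:partition}
Given a set $X$, a number $\Delta>0$, and priorities
$\pi:X\to\mathbb{R}_{\ge0}$, we can efficiently sample a partition of $X$ into
cells of diameter at most $\Delta/2$, with the following property. Suppose that
every $N\subseteq X$ whose pairwise distances exceed $\Delta/16$ satisfies
\begin{equation}\label{eq:packing}
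  \sum_{x\in N}\pi(x)^\alpha\le2\beta C\Delta^\alpha .
\end{equation}
Let $0<u\le\eta$, and let $T\subseteq X$ have diameter at most $2u\Delta$ and
contain a point of priority at least $u\Delta$. Then the expected number of cells
that meet $T$ is at most $1+\sqrt u$.
\end{lemma}

\begin{alg}[$\Partition(X,\Delta,\pi)$]\label{alg:partition}\leavevmode
\begin{enumerate}
\item Scan $X$ in order of non-increasing priority. Make a point a center if its
  distance from every earlier center exceeds $\Delta/16$. Call the centers
  $x_1,x_2,\dots$.
\item For each $i$, put $\lambda_i=2\ln(i+1)$, and independently draw
  $\zeta_i\in[0,1]$ with density proportional to $e^{-\lambda_i\zeta}$. Let
  $B_i=B(x_i,(1+\zeta_i)\Delta/8)$.
\item Return the non-empty sets among
  $(X\cap B_i)\setminus(B_1\cup\dots\cup B_{i-1})$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Every point is within $\Delta/16$ of a center of at least its own priority, and
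the radii lie in $[\Delta/8,\Delta/4]$. So the cells partition $X$ and have
diameter at most $\Delta/2$.

Some center $x_j$ with $\pi(x_j)\ge u\Delta$ is within $\Delta/16$ of a point of
$T$. Since $\Delta/16+2u\Delta\le\Delta/8$, we always have $T\subseteq B_j$.
Applying \eqref{eq:packing} to $\{x_1,\dots,x_j\}$ gives
$j\le2\beta Cu^{-\alpha}$, and so $j+1\le3\beta Cu^{-\alpha}$.

Say that $B_i$ \emph{splits} $T$ if it meets $T$ but does not contain it. Let
$a\le b$ be the least and greatest values of $8d(x_i,x)/\Delta-1$ over $x\in T$,
each clipped to $[0,1]$. Then $b-a\le16u$. The ball $B_i$ contains $T$ with
probability
$\sigma_i=(e^{-\lambda_ib}-e^{-\lambda_i})/(1-e^{-\lambda_i})$. It splits $T$
with probability
\[
  \frac{e^{-\lambda_ia}-e^{-\lambda_ib}}{1-e^{-\lambda_i}}
  \le(e^{16u\lambda_i}-1)\frac{e^{-\lambda_ib}}{1-e^{-\lambda_i}}
  =(e^{16u\lambda_i}-1)\Big(\sigma_i+\frac1{i(i+2)}\Big).
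\]
The number of cells that meet $T$ is at most one more than the number of splits
that precede the first ball containing $T$. By independence, the expected number
of these splits is at most
\[
  (e^{16u\lambda_j}-1)\sum_{i\le j}\Big(\sigma_i+\frac1{i(i+2)}\Big)
  \prod_{i'<i}(1-\sigma_{i'})
  \le(e^{16u\lambda_j}-1)\Big(1+\frac34\Big).
\]
As $16u\lambda_j\le32u\ln(3\beta Cu^{-\alpha})$, this is at most $\sqrt u$ by
\eqref{eq:eta}.
\end{proof}

\section{Solving the MMC Problem}\label{sec:solve}

We now remove the additive term from Lemma~\ref{lem:additive}. We state the
reduction in a form that also applies to bounded demands.

\begin{lemma}\label{lem:reduction}
Consider a class of instances that is closed under deleting clients, deleting
servers and lowering demands, as long as the result is feasible. Let
$\gamma\ge1$ and $C_0$ be constants. Suppose that a polynomial-time algorithm
$\Additive(I,\Delta)$ returns a $\kappa$-cover of expected cost at most
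$\gamma\opt(I)+C_0\Delta^\alpha$ whenever $I$ is in the class and its
client--server distances are at most $\Delta$. Then for every $\eps\in(0,1]$, the
class has a randomized polynomial-time $(\gamma+2\eps)(1+\eps)$ approximation.
\end{lemma}

Put $C=\max\{1,2^\alpha C_0/\eps\}$. Choose $\eta\in(0,1/100]$ to satisfy
\eqref{eq:eta} and $e^{3\sqrt{2\eta}}\le1+\eps$. Let $g=C/\eta^\alpha$ and
$\theta=\eta^\alpha/(2C)$, and let $h_0$ be a positive integer with
$(1-\theta)^{h_0}\beta\le\eps$. All of these are constants.

Algorithm~\ref{alg:solve} takes an instance $I=(X,Y,\kappa)$, an upper bound
$\Delta$ on the diameter of $X$, and the number $h$ of non-empty guesses that are
still allowed. We first call it on the input, with $\Delta$ equal to the diameter
of $X\cup Y$ and $h=h_0$. The set $D$ always refers to the original input, and we
may assume that $D\ne\{0\}$. Every call uses fresh randomness.

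\begin{alg}[$\Solve(I,\Delta,h)$]\label{alg:solve}\leavevmode
\begin{enumerate}
\item Record $\Cover(I)$ as a candidate. If $h=0$, or if $\Delta$ is smaller than
  every positive element of $D$, return it.
\item Let $Y'$ be the set of servers within distance $\Delta$ of some client. If
  $\max\kappa\le|Y'|$, record the candidate $\Additive((X,Y',\kappa),2\Delta)$.
\item For every $G\subseteq Y$ with $|G|\le g$, including $G=\varnothing$, and
  every $r_G:G\to D\cap(\eta\Delta,\Delta]$:
  \begin{enumerate}
  \item Let $\kappa'(x)=\max\{0,\ \kappa(x)-|\{y\in G:d(x,y)\le r_G(y)\}|\}$.
    Skip this guess if $\max\kappa'>|Y\setminus G|$. For $P\subseteq X$, write
    $I[P]$ for the instance $(P,Y\setminus G,\kappa')$.
  \item For each $x\in X$, let $\pi(x)$ be the largest $t\in D\cap[0,\eta\Delta]$
    for which $\Cover(I[X(x,2t)])$ costs at least $t^\alpha/2$. The value $t=0$
    always qualifies.
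  \item Let $P_1,P_2,\dots$ be the cells of $\Partition(X,\Delta,\pi)$. Put $h'=h$
    if $G=\varnothing$, and $h'=h-1$ otherwise.
  \item Record the pointwise maximum of $r_G$ and all the assignments
    $\Solve(I[P_i],\Delta/2,h')$.
  \end{enumerate}
\item Return the cheapest candidate.
\end{enumerate}
\end{alg}

The recursive calls do not use the servers of $G$, so by induction every
candidate is a $\kappa$-cover.

To bound the running time, let $n$ be the number of points in the input. Since
$\Delta$ is halved at each level, the recursion depth $\Lambda$ is polynomial in
the input size. Each call tries $n^{O(g)}$ guesses. For each guess, a fixed
client is passed to at most one recursive call. The calls that contain this
client are therefore determined by sequences of at most $\Lambda$ guesses, of
which at most $h_0$ are non-empty. There are at most
$(\Lambda+1)^{h_0+1}n^{O(gh_0)}$ such sequences. Every call contains a client,
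so the total time is polynomial.

\subsection{Approximation Guarantee}

A small ball may be paid for in several cells, and this can happen again at each
level until the ball becomes large enough to be guessed. We account for all these
payments in advance. Define
\[
  \psi(u)=\exp\big(3\max\{0,\sqrt{2\eta}-\sqrt u\}\big),\qquad
  \Phi_\Delta(r)=\sum_y r(y)^\alpha\,\psi(r(y)/\Delta).
\]
Then $1\le\psi\le1+\eps\le2$. Since $3(\sqrt2-1)>1$, we also have
\begin{equation}\label{eq:psi}
  (1+\sqrt u)\,\psi(2u)\le\psi(u)\qquad\text{for }0\le u\le\eta .
\end{equation}
Let $\opt_\Delta(I)$ be the least value of $\Phi_\Delta$ over the $\kappa$-covers
whose radii lie in $D\cap[0,\Delta]$, or $\infty$ if there is no such cover. Put
$\gamma_h=\gamma+\eps+(1-\theta)^h\beta$.

\begin{claim}\label{cl:induction}
The expected cost of $\Solve(I,\Delta,h)$ is at most $\gamma_h\opt_\Delta(I)$.
\end{claim}

\begin{proof}
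We use induction on the number of times that $\Delta$ must be halved to fall
below every positive element of $D$. We may assume that $\opt_\Delta(I)$ is
finite. Let $r$ attain it, and write $\Phi=\Phi_\Delta(r)$. If $\Delta$ is
already below every positive element of $D$, then $r=0$ and $\Cover(I)$ costs
$0$. If $h=0$, then $\Cover(I)$ costs at most $\beta\Phi\le\gamma_0\Phi$. So
assume that the call gets past Step~1.

Suppose first that $\cost(r)>C\Delta^\alpha$. Only servers of $Y'$ cover clients
under $r$, and these servers are within $2\Delta$ of every client. Step~2 thus
records a candidate of expected cost at most
\[
  \gamma\cost(r)+C_0(2\Delta)^\alpha\le(\gamma+\eps)\cost(r)\le\gamma_h\Phi .
\]

Now suppose that $\cost(r)\le C\Delta^\alpha$. Then $G=\{y:r(y)>\eta\Delta\}$ has
at most $g$ elements. Consider the iteration of Step~3 with this $G$ and with
$r_G=r|_G$. It is not skipped, because $r|_{Y\setminus G}$ is a $\kappa'$-cover.
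We need two facts about the priorities in this iteration.

\smallskip
\emph{(i) If $y\notin G$ and $x\in X(y,r(y))$, then $\pi(x)\ge r(y)$.}
Otherwise $a=\Cover(I[X(x,2r(y))])$ costs less than $r(y)^\alpha/2$. Its radii
then lie in $D\cap[0,\Delta]$, and $\Phi_\Delta(a)<r(y)^\alpha$. Change $r$ by
setting the radius of $y$ to $0$ and then taking the pointwise maximum with $a$.
The clients of $X(y,r(y))\subseteq X(x,2r(y))$ have their demands met by $r_G$
and $a$, and no other client relied on $y$. We have found a $\kappa$-cover with a
smaller value of $\Phi_\Delta$, which contradicts the choice of $r$.

\smallskip
\emph{(ii) The priorities satisfy \eqref{eq:packing}.}
Let $N\subseteq X$ have pairwise distances exceeding $\Delta/16$. For $x\in N$,
let $Y_x$ be the set of servers outside $G$ whose balls under $r$ contain a
client of $X(x,2\pi(x))$. Then $r|_{Y_x}$ is feasible for $I[X(x,2\pi(x))]$. By
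the definition of $\pi$ and Theorem~\ref{thm:det}, we get
$\pi(x)^\alpha\le2\beta\cost(r|_{Y_x})$. Every server in $Y_x$ is within
$3\eta\Delta$ of $x$, and $6\eta\Delta<\Delta/16$, so the sets $Y_x$ are pairwise
disjoint. Summing over $N$ gives
$\sum_{x\in N}\pi(x)^\alpha\le2\beta\cost(r)\le2\beta C\Delta^\alpha$.

\smallskip
For each cell $P_i$, let $r_i$ be the restriction of $r$ to the servers outside
$G$ whose balls meet $P_i$. It is feasible for $I[P_i]$, and its radii are at
most $\eta\Delta\le\Delta/2$. By (i), (ii) and Lemma~\ref{lem:partition}, the
ball of a server $y\notin G$ with $r(y)=u\Delta>0$ meets at most $1+\sqrt u$
cells in expectation. Write $\Phi_G=\Phi_\Delta(r_G)$. Using \eqref{eq:psi},
\[
  \E\sum_i\opt_{\Delta/2}(I[P_i])\le\E\sum_i\Phi_{\Delta/2}(r_i)\le\Phi-\Phi_G .
\]
Apply the induction hypothesis to each cell, conditionally on the partition. The
candidate from this iteration then has expected cost at most
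$\Phi_G+\gamma_{h'}(\Phi-\Phi_G)$.

If $G=\varnothing$, this equals $\gamma_h\Phi$. Otherwise
$\Phi_G\ge(\eta\Delta)^\alpha$ and $\Phi\le2C\Delta^\alpha$, so
$\Phi_G\ge\theta\Phi$. Since $\gamma_{h-1}\ge1$ and $\gamma+\eps\ge1$, the
expected cost is at most
\[
  \big(\theta+(1-\theta)\gamma_{h-1}\big)\Phi
  \le\big(\gamma+\eps+(1-\theta)^h\beta\big)\Phi=\gamma_h\Phi .\qedhere
\]
\end{proof}

In the first call, $\opt_\Delta(I)\le(1+\eps)\opt(I)$ and
$\gamma_{h_0}\le\gamma+2\eps$. This proves Lemma~\ref{lem:reduction}. Combining
it with Lemma~\ref{lem:additive} and rescaling $\eps$, we obtain our main result.

\begin{theorem}\label{thm:main}
For every fixed $\alpha\ge1$ and $\eps>0$, there is a randomized polynomial-time
algorithm that, given any instance of the non-uniform MMC, returns a
$\kappa$-cover whose expected cost is at most $3^\alpha+\eps$ times the optimum.
\end{theorem}

If all demands are at most $k$, then giving radius $\Delta$ to any $\max\kappa$
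servers is feasible and costs at most $k\Delta^\alpha$. For constant $k$, we can
therefore apply Lemma~\ref{lem:reduction} with $\gamma=1$ and $C_0=k$.

\begin{theorem}\label{thm:ptas}
For every fixed $\alpha\ge1$, $\eps>0$ and $k$, there is a randomized
polynomial-time algorithm that, given any instance with demands at most $k$,
returns a $\kappa$-cover whose expected cost is at most $1+\eps$ times the
optimum.
\end{theorem}

\section{Hardness of the MMC Problem}\label{sec:hard}

We use the following theorem of Dinur, Guruswami, Khot and
Regev~\cite[Section~4]{DGKR}. For every integer $f\ge3$ and every $\sigma>0$, it
is \textsf{NP}-hard to distinguish $f$-uniform hypergraphs on $n$ vertices that
have a vertex cover of size at most $(1/(f-1)+\sigma)n$ from those in which every
vertex cover has size at least $(1-\sigma)n$. Their construction has vertex
weights, which, as they note, are removed by duplicating vertices.

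Our reduction uses distances $1$ and $3$, like the classical reduction for the
$k$-supplier problem~\cite{HS}, but with their roles exchanged. A large demand
forces each client to use one of its \emph{far} servers.

\begin{theorem}\label{thm:hard}
For every fixed $\alpha\ge1$ and $\eps>0$, it is \textsf{NP}-hard to approximate
the MMC within a factor of $3^\alpha-\eps$.
\end{theorem}

\begin{proof}
Given an $f$-uniform hypergraph on $n$ vertices, let the servers be its vertices
and the clients its edges. Set $d(e,v)=3$ if $v\in e$, and $d(e,v)=1$ otherwise.
Any two distinct servers, and any two distinct clients, are at distance $2$. The
triangle inequality could fail only for a triangle with sides $1,1,3$. There is
no such triangle, because two steps of length $1$ join two clients or two
servers. Let $k=n-f+1$.

Suppose that there is a vertex cover of size at most $(1/(f-1)+\sigma)n$. Give
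its vertices radius $3$, and all other vertices radius $1$. Each edge is covered
by the $n-f$ vertices outside it and by at least one vertex inside it. The
optimum is thus at most $n+3^\alpha(1/(f-1)+\sigma)n$.

Conversely, in any feasible solution each edge is covered by one of its own
vertices, since there are only $k-1$ others. The vertices of radius at least $3$
therefore form a vertex cover. If every vertex cover has size at least
$(1-\sigma)n$, the optimum is at least $3^\alpha(1-\sigma)n$.

The ratio of the two bounds tends to $3^\alpha$ as $f\to\infty$ and $\sigma\to0$.
\end{proof}

By Markov's inequality, a polynomial-time algorithm with expected ratio
$3^\alpha-\eps$ would solve the gap problem above with one-sided error, for
suitable $f$ and $\sigma$. Hence the constant $3^\alpha$ in
Theorem~\ref{thm:main} cannot be lowered unless $\textsf{NP}=\textsf{RP}$.

\appendix

\section{Rounding Fractional Outer Covers}\label{app:outer}

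We prove Lemma~\ref{lem:outer} in two steps. We first select a multiset of balls
from $\B$, ignoring the limit of one ball per server. We then find servers to
stand in for the selected balls. Let $T$ consist of $0$ and the radii of the
balls in $\B$.

\subsection{Selecting Balls}

This step is a primal-dual argument. It prunes balls in order of decreasing
radius, as in~\cite{CP}, and it treats the largest demands first, as is usual in
fault-tolerant facility location~\cite{JV}.

\begin{claim}\label{cl:select}
We can efficiently compute a multiset $\V$ of balls from $\B$ with
$\sum_{b\in\V}r_b^\alpha\le\cost(w)$ such that, for all $x\in X$ and $t\in T$, at
least $\kappa(x)-|Y(x,t)|$ members $B(c,r)$ of $\V$ have $r>t$ and $d(x,c)\le3r$.
\end{claim}

\begin{proof}
A \emph{request} is a pair $e=(x,t)\in X\times T$ for which
$K_e=\kappa(x)-|Y(x,t)|$ is positive. A ball \emph{serves} $e$ if it contains $x$
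and has radius greater than $t$. By Definition~\ref{def:outer}, the balls that
serve $e$ have total weight at least $K_e$.

Give each request a variable $a_e$, initially $0$. A ball $b$ is \emph{tight} if
the variables of the requests that it serves sum to $r_b^\alpha$. Process the
requests in order of non-increasing $K_e$. For each request $e$, raise $a_e$,
possibly by $0$, until some ball that serves $e$ is tight. Call this ball $b_e$.
The sum at a ball $b$ never exceeds $r_b^\alpha$, so
\[
  \sum_eK_ea_e\le\sum_{b\in\B}w(b)\sum_{e\text{ served by }b}a_e\le\cost(w).
\]
Any later request that $b_e$ serves keeps the value $0$. Thus, if $b_e$ serves
$e'$ and $a_{e'}>0$, then $K_{e'}\ge K_e$.

Now start with $\V$ empty, and process the requests again, in order of
non-increasing radius of $b_e$. For a request $e=(x,t)$, add copies of $b_e$ to
$\V$ until at least $K_e$ members of $\V$ share a client with $b_e$. Each such
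member $B(c,r)$ has $r\ge r_{b_e}>t$, and hence $d(x,c)\le r+2r_{b_e}\le3r$. This
gives the required coverage.

To bound the cost, take a request $e'$ with $a_{e'}>0$. Suppose that some member
of $\V$ serves it, and let the last such member be a copy of $b_e$ added for the
request $e$. All earlier members that serve $e'$ share a client with $b_e$, so
there were fewer than $K_e\le K_{e'}$ of them. Therefore at most $K_{e'}$ members
of $\V$ serve $e'$. All members are tight, and so
$\sum_{b\in\V}r_b^\alpha\le\sum_{e'}K_{e'}a_{e'}\le\cost(w)$.
\end{proof}

\subsection{Opening Servers}

Process the members of $\V$ in order of non-increasing radius. For a member
$B(c,r)$, let $P$ be the set of servers in $Y(c,6r)$ that are not yet open. If
$|P|\le1$, open all of $P$. Otherwise, open two servers of $P$ that are as far
apart as possible. Give each newly opened server radius $9r$. Servers that are
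never opened get radius $0$. The total cost is at most
$2\cdot9^\alpha\sum_{b\in\V}r_b^\alpha\le\beta\cost(w)$.

At any moment, let $H(x)$ be the set of open servers that cover $x$. Let $m(x,t)$
be the number of unprocessed members $B(c,r)$ with $r>t$ and $d(x,c)\le3r$.

\begin{claim}\label{cl:invariant}
Initially and after each step, every $x\in X$ and $t\in T$ satisfy at least one
of
\[
  \text{\upshape(A)}\quad|H(x)\cup Y(x,3t)|\ge\kappa(x),\qquad\qquad
  \text{\upshape(B)}\quad|H(x)\cup Y(x,t)|+m(x,t)\ge\kappa(x).
\]
\end{claim}

\begin{proof}
Initially (B) holds by Claim~\ref{cl:select}. Since $H(x)$ only grows, (A) stays
true once it holds. Condition (B) can be lost only when we process a member
$B(c,r)$ with $r>t$ and $d(x,c)\le3r$. Consider such a step.

Just before it, $m(x,r)=0$. So the invariant for $(x,r)$ gives
$|H(x)\cup Y(x,3r)|\ge\kappa(x)$. A server in $Y(x,3r)$ that is already open has
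radius at least $9r$ and lies in $H(x)$. A server in $Y(x,3r)$ that is not open
lies in $P$. Hence
\begin{equation}\label{eq:enough}
  |H(x)\cup P|\ge\kappa(x).
\end{equation}
The servers opened in this step are within $9r$ of $x$, so they join $H(x)$. If
$|P|\le1$, then (A) follows from \eqref{eq:enough}. Otherwise two servers are
opened. If one of them lies outside $Y(x,t)$, then $H(x)\cup Y(x,t)$ gains an
element while $m(x,t)$ drops by one, so (B) is preserved. If both lie in
$Y(x,t)$, then $P$ has diameter at most $2t$, because they are a farthest pair.
In that case $P\subseteq Y(x,3t)$, and (A) follows from \eqref{eq:enough}.
\end{proof}

When all members have been processed, the invariant for $t=0$ gives
$|H(x)\cup Y(x,0)|\ge\kappa(x)$. Every server in this set covers $x$, so the
assignment is a $\kappa$-cover. Neither step used the weights $w$. This proves
Lemma~\ref{lem:outer}.

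\end{document}
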